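\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
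\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Imag}{Im}

\title[Amenability and paradoxicality in corners]{Amenability and paradoxicality in corners of uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cR_X$ be the uniform Roe algebra of a representation of a countable inverse semigroup on a set $X$. Ara, Lled\'o and Mart\'inez proved that either the unit of $\cR_X$ is properly infinite or $\cR_X$ has an amenable trace. We study this alternative for arbitrary projections. We prove it for every projection that generates the same ideal as a diagonal one, and we prove the version with ordinary traces in every quotient of $\cR_X$. This covers all full projections, and all projections if $X$ has property~A.

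We then show that the hypothesis cannot be removed. There is a finitely generated group $G$ such that every separable unital C$^*$-algebra which is exact or quasidiagonal is a retract of a corner of $\cR_G=\ell^\infty(G)\rtimes_r G$. It follows that $\cR_G$ contains a projection which is neither properly infinite nor normalized by a tracial weight, that some corner of $\cR_G$ has traces but no amenable trace, and that the Cuntz semigroup of $\cR_G$ is not almost unperforated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tarski's theorem says that a subset of a set with a group action is either paradoxical or has mass one for some invariant finitely additive measure (see \cite{TW}). R\o rdam and Sierakowski translated this into a statement about the uniform Roe algebra $\cR_G=\ell^\infty(G)\rtimes_rG$ of a group: a set $A\subset G$ is paradoxical exactly when its characteristic function $P_A$ is a properly infinite projection \cite[Proposition~5.5]{RS}. Versions for metric spaces appear in \cite{ALLW,LW}, and related dichotomies for ample groupoids in \cite{BL,RaS}.

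Ara, Lled\'o and Mart\'inez \cite{ALM} treated a countable inverse semigroup $S$ represented by partial bijections of a set $X$. Their main theorem, recalled as Theorem~\ref{thm:ALM} below, lists seven equivalent conditions. Among them are that $X$ is not paradoxical, that the algebra $\cR_X$ has an amenable trace, and that $1\in\cR_X$ is not properly infinite. They also obtain a form of the alternative for the diagonal projections $P_A$ \cite[Corollary~5.5]{ALM}.

It is natural to ask whether the alternative belongs to the algebra rather than to its diagonal. That is, given an arbitrary non-zero projection $p$, must either $p$ be properly infinite or the corner $p\cR_Xp$ have an (amenable) trace? In this article we prove this for a large class of projections and disprove it in general.

Let $I$ be an ideal of $\cR_X$. We call a projection in a matrix algebra over $\cR_X/I$ \emph{geometric, with support $A\subset X$}, if it generates the same ideal as the image of $P_A$. Every full projection is geometric. If $X$ has property~A, for instance if $X$ is an exact group, then every projection is geometric (Proposition~\ref{prop:geometric}). In the following statement, ``modulo $I$'' means that sets $B$ with $P_B\in I$ are neglected.

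\begin{thmintro}[cf.\ Theorem~\ref{thm:geometric}]\label{intro:1}
Let $\cQ=\cR_X/I$ and let $p\in M_k(\cQ)$ be a non-zero geometric projection with support $A$. The following conditions are equivalent:
\begin{enumerate}
\item $A$ is $S$-domain measurable modulo $I$.
\item $A$ is not $S$-paradoxical modulo $I$.
\item $pM_k(\cQ)p$ has a trace.
\item $p$ is not properly infinite.
\item $-[p]$ is not in the positive cone of $K_0(pM_k(\cQ)p)$.
\end{enumerate}
If $I=0$, then every trace on $pM_k(\cQ)p$ is amenable, and these conditions are equivalent to the seven conditions of Theorem~\ref{thm:ALM} for the representation induced on $A$.
\end{thmintro}

For $I=0$ and $p=1$ this contains the theorem of \cite{ALM}, which is used in the proof. The argument is elementary and is related to those in \cite[Section~4]{LW} and, for exact groups, in \cite[Section~5]{R19}.

Most of the article is devoted to the remaining projections. A unital C$^*$-algebra $\cA$ is a \emph{retract} of a unital C$^*$-algebra $\cC$ if there are unital $*$-homomorphisms $\cA\to\cC\to\cA$ whose composition is the identity. In that case each condition above on traces, proper infiniteness or $K_0$ holds for $\cA$ if and only if it holds for $\cC$. Our main result is the following.

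\begin{thmintro}[cf.\ Theorem~\ref{thm:retract}]\label{intro:2}
There is a finitely generated group $G$ with the following property. If $\cB$ is a separable unital quasidiagonal C$^*$-algebra, then every unital C$^*$-subalgebra of $\cO_2\otimes\cB$ is a retract of $p\cR_Gp$ for some projection $p\in\cR_G$. In particular, this holds for every separable unital C$^*$-algebra which is exact or quasidiagonal.
\end{thmintro}

Thus the corners of a single uniform Roe algebra reproduce the behaviour of all separable unital exact C$^*$-algebras, including those without traces. The alternative therefore fails.

\begin{thmintro}[cf.\ Theorem~\ref{thm:failure}]\label{intro:3}
Let $G$ be the group of Theorem~\ref{intro:2}.
\begin{enumerate}
\item For every $r\ge2$ there is a projection $p\in\cR_G$ such that the sum of $k$ copies of $p$ is properly infinite for $k=r$ but not for $1\le k<r$. No tracial weight takes the value $1$ at $p$.
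\item Some corner of $\cR_G$ has a trace but no amenable trace.
\item Some corner of $\cR_G$ is properly infinite and has $[1]\neq[0]$ in its $K_0$-group.
\item The Cuntz semigroup of $\cR_G$ is not almost unperforated.
\end{enumerate}
\end{thmintro}

The last item should be compared with the theorem of Elliott, Li, Niu and Zhang \cite{ELNZ} that uniform Roe algebras of amenable groups have strict comparison with respect to their tracial states.

Embeddings into Roe-type algebras have been studied before. Manuilov \cite{Man} asked whether every separable C$^*$-algebra embeds into the algebra of matrix-finite operators, which contains all uniform Roe algebras on a countable set. Nishikawa \cite{Ni} proved this for quasidiagonal algebras. Ozawa \cite{Oz23} showed that $\prod_nM_n$ embeds into no uniform Roe algebra of a uniformly locally finite metric space, although it embeds into a quasi-local algebra. For our purpose an embedding is not enough, because a projection may become properly infinite in a larger algebra. The point of Theorem~\ref{intro:2} is the left inverse, which controls the whole corner. We do not settle Manuilov's question.

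The proof combines several known tools. Matrices are encoded by Markov operators on Gaussian space, that is, by second quantization \cite{J}. The encoded copy is cut out by a spectral gap, as for the ghost projections in \cite{HLS}. Zhang \cite{Z} has used graphs of large girth with expanding fibres to realize one uniform Roe algebra as a corner of another, and our skew products are of a similar kind. Osajda's theorem \cite{Os} places the resulting graphs inside a group. Finally, a dilation of row contractions in the sense of Popescu \cite{P} takes us beyond quasidiagonal algebras. The left inverse comes from an orthogonality relation in the second Gaussian chaos. It shows that diagonal operators act on the encoded copy as scalars, up to an error whose Hilbert--Schmidt norm is bounded independently of the dimension.

The article is organized as follows. Section~\ref{sec:prelim} collects the results we need from \cite{ALM}, and Section~\ref{sec:geometric} proves Theorem~\ref{intro:1}. In Section~\ref{sec:models} we build the finite graphs. Section~\ref{sec:retracts} contains the proof of Theorem~\ref{intro:2}. In Section~\ref{sec:failure} we deduce Theorem~\ref{intro:3} and state some questions.

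\medskip
\textbf{Conventions:} Inverse semigroups are countable and unital, and they are represented on countable sets. Measures on such sets are finitely additive. A \emph{trace} is a tracial state, ideals are closed and two-sided, and $\otimes$ is the minimal tensor product. For projections, $\precsim$ is Murray--von Neumann subequivalence and $kp$ is the direct sum of $k$ copies of $p$. Thus $p\neq0$ is properly infinite if $2p\precsim p$. We write $\|\cdot\|_2$ for the unnormalized Hilbert--Schmidt norm. Inner products are linear in the first variable.

\section{Inverse semigroups and uniform Roe algebras}\label{sec:prelim}

In this section we fix notation and recall the results on which we build.

Let $\alpha\colon S\to\mathcal I(X)$ be a representation, that is, a unital homomorphism into the partial bijections of $X$. We write $D_{s^*s}$ for the domain of $\alpha_s$, and $sx$ for $\alpha_s(x)$. Let $V_s$ be the partial isometry on $\ell^2(X)$ induced by $\alpha_s$. The operators $fV_s$, with $f\in\ell^\infty(X)$ and $s\in S$, span a $*$-algebra $\cR_{X,alg}$, whose closure is $\cR_X$. The conditional expectation onto $\ell^\infty(X)$ is denoted by $\mathcal E$.

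The \emph{type semigroup} $\Typ(\alpha)$ is the commutative monoid generated by symbols $[B]$, $B\subset X$, with relations
\[
[\emptyset]=0,\qquad [B\sqcup B']=[B]+[B'],\qquad [sB]=[B]\quad(B\subset D_{s^*s}).
\]
It carries the algebraic preorder. A set $A$ is \emph{$S$-paradoxical} if $2[A]\le[A]$. A \emph{domain measure} is a measure $\mu\colon\mathcal P(X)\to[0,\infty]$ with $\mu(sB)=\mu(B)$ whenever $B\subset D_{s^*s}$. A set is \emph{$S$-domain measurable} if it has mass one for some domain measure. We say that $X$ is \emph{$S$-domain F\o lner} if there are finite non-empty sets $F_n\subset X$ with $|s(F_n\cap D_{s^*s})\setminus F_n|/|F_n|\to0$ for all $s\in S$.

A trace on a unital C$^*$-algebra $\cA\subset B(H)$ is \emph{amenable} if it extends to a \emph{hypertrace}, that is, a state $\phi$ on $B(H)$ with $\phi(aT)=\phi(Ta)$ for $a\in\cA$ and $T\in B(H)$. This does not depend on the faithful representation, and amenable traces pull back to amenable traces along unital $*$-homomorphisms \cite[Section~6.2]{BO}.

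\begin{theorem}[{\cite[Theorems~5.4 and 5.9]{ALM}}]\label{thm:ALM}
The following conditions are equivalent: (1)~$X$ is $S$-domain measurable; (2)~$X$ is not $S$-paradoxical; (3)~$X$ is $S$-domain F\o lner; (4)~$\cR_{X,alg}$ is algebraically amenable; (5)~$\cR_X$ has an amenable trace; (6)~$\cR_X$ is not properly infinite; (7)~$[0]\neq[1]$ in $K_0(\cR_X)$.

Moreover, the traces on $\cR_X$ are the functionals $T\mapsto\int\mathcal E(T)\,d\mu$, where $\mu$ is a domain measure with $\mu(X)=1$, and all of them are amenable.
\end{theorem}

For $A\subset X$, let $S_A\subset\mathcal I(A)$ be the inverse monoid generated by the maps $\id_A\,\alpha_s\,\id_A$. We call its action on $A$ the \emph{induced representation}. The associated algebra is $\cR_A=P_A\cR_XP_A$, and $A$ is $S_A$-paradoxical if and only if it is $S$-paradoxical.

We need two classical facts about type semigroups (see \cite{TW}). The first is Tarski's theorem, in the form stated in \cite[Theorem~4.18]{ALM}.

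\begin{theorem}\label{thm:Tarski}
Let $\beta$ be an element of a commutative monoid. There is a homomorphism to $[0,\infty]$ sending $\beta$ to $1$ if and only if $(n+1)\beta\not\le n\beta$ for all $n$.
\end{theorem}

\begin{lemma}\label{lem:Hall}
If $\beta,\beta'\in\Typ(\alpha)$ and $n\beta\le n\beta'$ for some $n\ge1$, then $\beta\le\beta'$.
\end{lemma}

\begin{proof}
By \cite[Proposition~4.14]{ALM}, $\Typ(\alpha)$ is the monoid of equidecomposability classes of subsets of finitely many copies of $X$. Let $U,U'$ represent $\beta,\beta'$. The hypothesis gives an injection $U\times\{1,\dots,n\}\to U'\times\{1,\dots,n\}$ implemented by finitely many elements of $S$. It defines a bipartite multigraph in which the vertices of $U$ have degree $n$ and those of $U'$ have degree at most $n$. By Hall's theorem there is an injection $U\to U'$ along the edges. It is implemented by the same elements of $S$.
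\end{proof}

For a finitely generated group $G$ we use the action on itself by left multiplication and a right-invariant word metric. Then $\cR_G$ is the closure of the bounded operators of finite propagation, and it contains the compact operators.

\section{Geometric projections}\label{sec:geometric}

In this section we prove Theorem~\ref{intro:1}. Fix a representation $\alpha\colon S\to\mathcal I(X)$ and an ideal $I\subset\cR_X$. Put $\cQ=\cR_X/I$, and denote images in $\cQ$ by a bar. As usual, we identify the ideals of an algebra with those of its matrix algebras.

A set $B\subset X$ is \emph{null} if $P_B\in I$. Let $\cN\subset\Typ(\alpha)$ be the submonoid generated by the classes of null sets. The assignment $[B]\mapsto[\bar P_B]$ defines a homomorphism from $\Typ(\alpha)$ to the Murray--von Neumann semigroup of $\cQ$, and this homomorphism vanishes on $\cN$.

\begin{definition}
Let $A\subset X$.
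\begin{enumerate}
\item $A$ is \emph{$S$-domain measurable modulo $I$} if there is a domain measure $\mu$ with $\mu(A)=1$ which vanishes on null sets.
\item $A$ is \emph{$S$-paradoxical modulo $I$} if $2[A]\le[A]+\nu$ for some $\nu\in\cN$.
\item A projection $p\in M_k(\cQ)$ is \emph{geometric with support $A$} if $p$ and $\bar P_A$ generate the same ideal.
\end{enumerate}
\end{definition}

\subsection{Diagonal projections below positive elements}

We view $a\in M_k(\cR_X)$ as an $X\times X$ matrix with entries $a_{x,y}\in M_k$. For $a\ge0$ and $\eps>0$ put
\[
X_\eps(a)=\{x\in X\mid\|a_{x,x}\|>\eps\}.
\]

\begin{lemma}\label{lem:sparse}
Let $a\in M_k(\cR_X)$ be positive and $\eps>0$. There are $B\subset X$, $M\ge1$ and $w\in M_{k,1}(\cR_X)$ such that
\[
[X_\eps(a)]\le M[B]\qquad\text{and}\qquad w^*aw=P_B.
\]
In particular, $P_{X_\eps(a)}$ lies in the ideal generated by $a$.
\end{lemma}

\begin{proof}
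Choose a self-adjoint $a'\in M_k(\cR_{X,alg})$ with $\|a-a'\|<\eps/4$. There is a finite set $\cF\subset S$ containing $1$ such that $a'_{x,y}\neq0$ only if $x=sy$ for some $s\in\cF$. Let $B\subset X_\eps(a)$ be maximal subject to $a'_{x,y}=0$ for all distinct $x,y\in B$. By maximality, the sets $s(B\cap D_{s^*s})$, $s\in\cF$, cover $X_\eps(a)$. Hence $[X_\eps(a)]\le|\cF|\,[B]$.

For $x\in B$ choose a unit vector $\xi_x\in\C^k$ with $\langle a_{x,x}\xi_x,\xi_x\rangle>\eps$. Let $z\in M_{k,1}(\ell^\infty(X))$ take the value $\xi_x$ at $x\in B$ and vanish elsewhere. Then $z^*a'z$ is diagonal and dominates $\frac34\eps P_B$, so $z^*az\ge\frac12\eps P_B$. Take $w=z(z^*az)^{-1/2}$, the inverse being taken in $P_B\cR_XP_B$.
\end{proof}

We say that $X$ has \emph{property A} if for every finite $\cF\subset S$ and $\eps>0$ there is a positive definite kernel $\kappa$ on $X$ such that $\kappa(x,x)=1$ for all $x$, the kernel is supported on the graphs of finitely many maps $\alpha_s$, and $|1-\kappa(sx,x)|<\eps$ for $s\in\cF$ and $x\in D_{s^*s}$. This is the usual kernel form of Yu's property~A. For a group acting on itself it is equivalent to exactness \cite{Oz00}.

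\begin{proposition}\label{prop:geometric}
Every full projection in $M_k(\cQ)$ is geometric. If $\cQ$ is simple, or if $X$ has property~A, then every projection in $M_k(\cQ)$ is geometric.
\end{proposition}

\begin{proof}
A full projection has support $X$, and the zero projection has support $\emptyset$. This also settles the simple case.

Assume property~A, and lift $p$ to a positive contraction $a\in M_k(\cR_X)$. The Schur multipliers $m_\kappa$ are unital and completely positive. They converge to the identity on each $fV_s$, and hence pointwise on $M_k(\cR_X)$. Suppose that $\kappa$ is supported on $l$ graphs. Then $m_\kappa(a)\in M_k(\cR_{X,alg})$. Since $\|a_{x,y}\|\le\|a_{x,x}\|^{1/2}$, we have
\[
\|(1-P_{X_\eps(a)})\,m_\kappa(a)\|\le l\eps^{1/2}.
\]
Thus $a$ lies in the closure of the increasing union, as $\eps\to0$, of the ideals generated by the $P_{X_\eps(a)}$. Being a projection, $p$ lies in the ideal generated by a single $\bar P_{X_\eps(a)}$. Lemma~\ref{lem:sparse} gives the reverse inclusion of ideals.
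\end{proof}

\begin{lemma}\label{lem:below}
Let $p\in M_k(\cQ)$ be geometric with support $A$. There are $B\subset X$, $M\ge1$ and $\nu\in\cN$ such that $\bar P_B\precsim p$ and $[A]\le M[B]+\nu$.
\end{lemma}

\begin{proof}
Let $a$ be a positive lift of $p$. Since $\bar P_A$ lies in the ideal generated by $p$, there are $w_1,\dots,w_l\in M_{k,1}(\cR_{X,alg})$ and $z\in I$ with
\[
\Big\|P_A-\sum_iw_i^*aw_i-z\Big\|<\tfrac14 .
\]
The set $N=\{x\in A\mid|z_{x,x}|>1/4\}$ is contained in $X_{1/16}(z^*z)$, so it is null by Lemma~\ref{lem:sparse}. For $x\in A\setminus N$ we have $\sum_i\|a^{1/2}w_i\delta_x\|^2>1/2$.

Choose a finite $\cF\subset S$ such that each $w_i\delta_x$ is supported on the points $sx$, $s\in\cF$. If none of these points lies in $X_\eps(a)$, then $\|a^{1/2}w_i\delta_x\|\le|\cF|\,\|w_i\|\,\eps^{1/2}$. Hence, for a small $\eps$ independent of $x$, every $x\in A\setminus N$ is mapped into $X_\eps(a)$ by some $s\in\cF$. This gives
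\[
[A]\le|\cF|\,[X_\eps(a)]+[N].
\]
Now apply Lemma~\ref{lem:sparse}, and note that $w^*aw=P_B$ implies $\bar P_B\precsim p$.
\end{proof}

\subsection{The alternative}

\begin{theorem}\label{thm:geometric}
Let $p\in M_k(\cQ)$ be a non-zero geometric projection with support $A$. The following conditions are equivalent:
\begin{enumerate}
\item $A$ is $S$-domain measurable modulo $I$.
\item $A$ is not $S$-paradoxical modulo $I$.
\item $pM_k(\cQ)p$ has a trace.
\item $p$ is not properly infinite.
\item $-[p]$ is not in the positive cone of $K_0(pM_k(\cQ)p)$.
\end{enumerate}
If $I=0$, then every trace on $pM_k(\cQ)p$ is amenable, and these conditions are equivalent to the seven conditions of Theorem~\ref{thm:ALM} for the representation induced on $A$.
\end{theorem}

\begin{proof}
Choose $K$ with $p\precsim K\bar P_A$ and $\bar P_A\precsim Kp$. Then $pM_k(\cQ)p$ is isomorphic to a full corner of $M_K(\bar P_A\cQ\bar P_A)$.

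(1) $\Rightarrow$ (3). The restriction of the given measure to $A$ is a domain measure for $S_A$. By Theorem~\ref{thm:ALM} it defines a trace $\tau$ on $\cR_A$. If $z\in I\cap\cR_A$ is positive, then $X_\eps(z)$ is null by Lemma~\ref{lem:sparse}, so $\tau(z)\le\eps$ for every $\eps>0$. Thus $\tau$ descends to $\bar P_A\cQ\bar P_A$. The induced trace on $M_K(\bar P_A\cQ\bar P_A)$ is non-zero on every full corner.

(3) $\Rightarrow$ (5). A trace induces a positive homomorphism $K_0\to\mathbb R$ sending $[p]$ to $1$.

(5) $\Rightarrow$ (4). If $2p$ is equivalent to a projection $p'\le p$, then $-[p]=[p-p']$.

(4) $\Rightarrow$ (2). Suppose that $2[A]\le[A]+\nu'$ with $\nu'\in\cN$. By induction,
\begin{equation}\label{eq:iterate}
n[A]\le[A]+n\nu'\qquad(n\ge1).
\end{equation}
Take $B,M,\nu$ from Lemma~\ref{lem:below}. Then
\[
M[A]\le[A]+M\nu'\le M\big([B]+\nu+\nu'\big).
\]
Lemma~\ref{lem:Hall} gives $[A]\le[B]+\nu+\nu'$, so $\bar P_A\precsim\bar P_B$. Using \eqref{eq:iterate} again,
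\[
2p\precsim2K\bar P_A\precsim\bar P_A\precsim\bar P_B\precsim p .
\]

(2) $\Rightarrow$ (1). Consider the quotient of $\Typ(\alpha)$ in which $\beta$ and $\beta'$ are identified if $\beta+\nu=\beta'+\nu'$ for some $\nu,\nu'\in\cN$. If (1) fails, Theorem~\ref{thm:Tarski} applied to this quotient gives $n\ge1$ and $\nu\in\cN$ with $(n+1)[A]\le n[A]+\nu$. Iterating $n$ times, we get $2n[A]\le n([A]+\nu)$. Lemma~\ref{lem:Hall} yields $2[A]\le[A]+\nu$.

Finally, let $I=0$. Then (2) is condition (2) of Theorem~\ref{thm:ALM} for the induced representation. A trace on a full corner of $M_K(\cR_A)$ is a multiple of the restriction of $\mathrm{tr}_K\otimes\tau$, for some trace $\tau$ on $\cR_A$. By Theorem~\ref{thm:ALM}, $\tau$ extends to a hypertrace $\phi$. The normalized restriction of $\mathrm{tr}_K\otimes\phi$ is a hypertrace for the corner.
\end{proof}

\section{Finite models of contractions}\label{sec:models}

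We now prepare the proof of Theorem~\ref{intro:2}. Given two contractions on $\C^d$, we construct a finite graph of fixed degree and a copy of $\C^d$ in its $\ell^2$-space. The contractions are implemented on this copy by fixed elements of a free group. All other operators of bounded propagation compress to polynomials in the contractions and their adjoints, up to an error of bounded Hilbert--Schmidt norm.

\subsection{Gaussian Markov operators}

Let $\gamma$ be the measure on $\C^d$ with density $\pi^{-d}\exp(-|z|^2)$. The functions $\phi_i(z)=\bar z_i$ are orthonormal in $L^2(\gamma)$, so $J\xi=\sum_i\xi_i\phi_i$ defines an isometry $J\colon\C^d\to L^2(\gamma)$. For a contraction $a\in M_d$ put
\[
(T_aF)(z)=\int F\big(a^*z+(1-a^*a)^{1/2}w\big)\,d\gamma(w).
\]
We write $\Imag T=(T-T^*)/2\ii$ and $h(t)=\max\{0,(8t-1)/3\}$. The following facts are standard (see \cite{J}).

\begin{lemma}\label{lem:Gauss}
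Each $T_a$ is a positivity preserving contraction on $L^2(\gamma)$ which fixes the constants. Moreover:
\begin{enumerate}
\item $T_1=1$, $T_aT_b=T_{ab}$, $T_a^*=T_{a^*}$ and $T_aJ=Ja$.
\item $\langle T_a(\phi_j\bar\phi_l),\phi_i\bar\phi_k\rangle=a_{ij}\overline{a_{kl}}+\delta_{ik}\delta_{jl}$.
\item $T_{\ii/2}$ is compact, has a strictly positive integral kernel, and satisfies $h(\Imag T_{\ii/2})=JJ^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z,w$ be independent with law $\gamma$, and put $z'=a^*z+(1-a^*a)^{1/2}w$. Then $(z,z')$ is a circularly symmetric Gaussian vector, both marginals are $\gamma$, and $\E(z_i\bar z_j')=a_{ij}$. These properties determine its law. Since $\langle T_aF,F'\rangle=\E\big(F(z')\overline{F'(z)}\big)$, the first assertion and (1) follow by computing covariances. Wick's formula gives
\[
\E(\bar z'_jz'_lz_i\bar z_k)=\E(z_i\bar z'_j)\,\E(\bar z_kz'_l)+\E(z_i\bar z_k)\,\E(\bar z'_jz'_l),
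\]
which is (2).

The space $L^2(\gamma)$ is the orthogonal sum of the finite-dimensional spaces of complex Hermite polynomials of degree $m$ in $\bar z$ and degree $n$ in $z$. For a scalar $\zeta$, the operator $T_\zeta$ acts on such a space as $\zeta^m\bar\zeta^n$. Hence $T_{\ii/2}$ is compact, and $\Imag T_{\ii/2}$ has eigenvalues $2^{-m-n}\sin(\pi(m-n)/2)$. The eigenvalue is $1/2$ for $(m,n)=(1,0)$, which corresponds to the range of $J$. It is at most $1/8$ otherwise. The kernel is positive because, given $z$, the vector $z'$ has a non-degenerate Gaussian law.
\end{proof}

\subsection{Skew products of large girth}

Fix a free subgroup $\F_5=\langle g_1,\dots,g_5\rangle$ of $SL_2(\Z)$, and put
\[
\Delta=4-g_1-g_1^{-1}-g_2-g_2^{-1}\in C^*(\F_5).
\]
There are constants $c,C>0$ such that, for every sufficiently large prime $q$, the group $Q=SL_2(\Z/q\Z)$ has the following properties.
\begin{itemize}
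\item No non-trivial $g\in\F_5$ of length $|g|\le c\log q$ is trivial in $Q$ \cite{Mar}.
\item The images of $g_1,g_2$ generate $Q$, and $\Delta$ has no spectrum in $(0,c)$ on $\ell^2(Q)$ \cite[Theorem~1]{BG}. Consequently, $Q$ has diameter at most $C\log q$ with respect to $g_1,g_2$.
\end{itemize}
Define two elements of $C^*(\F_5)$ by functional calculus:
\begin{equation}\label{eq:x}
x_1=\max\{0,1-\Delta/c\},\qquad x_2=h\big(\Imag(x_1g_3x_1)\big).
\end{equation}

Given operators $a_1,\dots,a_5$ and $g\in\F_5$, let $a(g)$ be obtained from the reduced word of $g$ by substituting $a_j$ for $g_j$ and $a_j^*$ for $g_j^{-1}$. In this section finite sets carry the uniform probability measure. For a finite $\F_5$-set $Y$ we denote by $\rho$ the permutation representation of $C^*(\F_5)$ on $L^2(Y)$. We also regard $Y$ as a Schreier graph with respect to $g_1,\dots,g_5$.

\begin{lemma}\label{lem:skew}
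There is a constant $L$ with the following property. Let $M_1,\dots,M_5$ be doubly stochastic matrices indexed by a finite set $\Omega$, such that $M_1=M_2=1$ and all entries of $M_3$ are positive. Let $r\ge1$ and $\eta>0$. Then there is an action of $\F_5$ on a finite set $Y=\Omega\times Q$ such that:
\begin{enumerate}
\item $Y$ is connected, $\girth Y\ge r$ and $\diam Y\le L\girth Y$.
\item $\rho(x_1)$ is the projection $\Pi$ onto the subspace $L^2(\Omega)\subset L^2(Y)$.
\item $\|\Pi\rho(g)\Pi-M(g)\|\le\eta$ on $L^2(\Omega)$ whenever $|g|\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\eta$ is smaller than every entry of $M_3$. Let $Q=SL_2(\Z/q\Z)$, where $q$ is a large prime with $c\log q\ge r$. We identify permutations of $\Omega$ with their matrices. By Birkhoff's theorem, each $M_j$ is the expectation of a random permutation. Choose independent random permutations $\tau_j(y)$, for $1\le j\le5$ and $y\in Q$, with expectation $M_j$. Note that $\tau_1(y)=\tau_2(y)=1$. Define
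\[
g_j(\omega,y)=(\tau_j(y)\omega,\,g_jy).
\]
The elements $g_1,g_2$ act only on the second coordinate, which gives (2).

In general $g(\omega,y)=(\tau(g,y)\omega,gy)$. Here $\tau(g,y)$ is the product of the permutations, or their inverses, attached to the edges of the path in $Q$ that starts at $y$ and is labelled by $g$. Moreover,
\[
\Pi\rho(g)\Pi=\frac1{|Q|}\sum_{y\in Q}\tau(g,y).
\]
If $|g|\le r$, the edges of each such path are distinct, so $\tau(g,y)$ has expectation $M(g)$. The path starting at $y$ shares an edge with at most $r^2$ of the paths labelled by $g$. Each entry of $\Pi\rho(g)\Pi$ therefore has variance at most $r^2/|Q|$. By Chebyshev's inequality, (3) holds for some outcome once $q$ is large enough. Fix such an outcome.

A reduced word fixing a point of $Y$ is trivial in $Q$, so $\girth Y\ge c\log q$. Each fibre $\{\omega\}\times Q$ is connected and has diameter at most $C\log q$. All entries of $\Pi\rho(g_3)\Pi$ are positive, so any two fibres are joined by an edge. Hence $\diam Y\le2C\log q+1$, and (1) follows.
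\end{proof}

\subsection{The finite model}

The essential feature of the next result is that the elements \eqref{eq:x} and the constant in (3) do not depend on $d$, $u$ or $v$.

\begin{proposition}\label{prop:model}
Let $u,v\in M_d$ be contractions and let $r\ge1$. Put
\[
(a_1,\dots,a_5)=(1,\,1,\,\ii/2,\,u,\,v).
\]
There are a finite $\F_5$-set $Y$ and an isometry $W\colon\C^d\to L^2(Y)$ such that:
\begin{enumerate}
\item $Y$ is connected, $\girth Y\ge r$ and $\diam Y\le L\girth Y$.
\item $\|\rho(x_2)-WW^*\|\le1/r$, and $\|W^*\rho(g)W-a(g)\|\le1/r$ for $|g|\le r$.
\item For every function $f$ on $Y$, with mean $\E(f)$, and every $g$ with $|g|\le r$,
\[
\big\|W^*f\rho(g)W-\E(f)\,a(g)\big\|_2\le2\|f\|_\infty .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose successively finer partitions $\Omega_N$ of $\C^d$ into $2^N$ sets of equal measure, which generate the Borel $\sigma$-algebra modulo null sets. Regard $L^2(\Omega_N)$ as a subspace of $L^2(\gamma)$, and let $E_N$ be the conditional expectation onto it. Then $E_N\to1$ strongly on $L^2(\gamma)$ and on $L^4(\gamma)$.

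By Lemma~\ref{lem:Gauss}, the operators $M_{N,j}=E_NT_{a_j}E_N$ on $L^2(\Omega_N)$ satisfy the hypotheses of Lemma~\ref{lem:skew}. Apply that lemma with $\eta=1/N$ to obtain $Y_N$, $\rho_N$ and $\Pi_N$. We use the same notation for an element of $L^2(\Omega_N)$ whether it is viewed in $L^2(\gamma)$ or in $L^2(Y_N)$. Since $M_N(g)\to T_{a(g)}$ strongly, for $|g|\le r$ we have
\begin{equation}\label{eq:limit}
\langle\rho_N(g)F_N,F_N'\rangle\longrightarrow\langle T_{a(g)}F,F'\rangle
\end{equation}
whenever $F_N,F_N'\in L^2(\Omega_N)$ converge to $F,F'$ in $L^2(\gamma)$.

For large $N$, the operator $W_N=E_NJ(J^*E_NJ)^{-1/2}$ is an isometry from $\C^d$ into $L^2(\Omega_N)$. The images $\phi^N_i$ of the standard basis vectors converge to $\phi_i$ in $L^4(\gamma)$. We show that $(Y_N,W_N)$ has the required properties for large $N$. Property (1) holds by construction.

Since $T_{\ii/2}$ is compact, the operators $\Pi_N\rho_N(g_3)\Pi_N$, viewed on $L^2(\gamma)$, converge to it in norm. As $h(0)=0$, the operator $\rho_N(x_2)$ is supported on $L^2(\Omega_N)$, and it converges in norm to $h(\Imag T_{\ii/2})=JJ^*$. So does $W_NW_N^*$. Also, \eqref{eq:limit} gives $W_N^*\rho_N(g)W_N\to J^*T_{a(g)}J=a(g)$. This proves (2).

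For (3), fix $g$ with $|g|\le r$, write $a=a(g)$, and consider the functions
\[
\psi_{ij}=\overline{\phi^N_i}\cdot\rho_N(g)\phi^N_j
\]
on $Y_N$. The $(i,j)$ entry of $W_N^*f\rho_N(g)W_N$ is $\E(f\psi_{ij})$. We have just seen that $\E(\psi_{ij})\to a_{ij}$. The operator $\rho_N(g)$ preserves products and complex conjugation, and $\phi_j^N\overline{\phi_l^N}\to\phi_j\bar\phi_l$ in $L^2(\gamma)$. Thus \eqref{eq:limit} and Lemma~\ref{lem:Gauss}(2) give
\[
\E\big(\psi_{ij}\overline{\psi_{kl}}\big)=\big\langle\rho_N(g)\big(\phi^N_j\overline{\phi^N_l}\big),\,\phi^N_i\overline{\phi^N_k}\big\rangle\longrightarrow a_{ij}\overline{a_{kl}}+\delta_{ik}\delta_{jl}.
\]
The Gram matrix of the $d^2$ functions $\psi_{ij}-a_{ij}$ therefore converges to the identity. For large $N$ its norm is at most $4$, for each of the finitely many $g$ in question. Bessel's inequality then yields
\[
\sum_{i,j}\big|\E\big(f(\psi_{ij}-a_{ij})\big)\big|^2\le4\,\E(|f|^2)
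\]
for all $f$, which is (3).
\end{proof}

\section{Retracts of corners}\label{sec:retracts}

In this section we assemble the finite models inside one group $G_0$ and prove Theorem~\ref{intro:2} with $G=\F_2\times G_0$. The factor $G_0$ suffices for quasidiagonal algebras. The free factor is used to pass to algebras that need not have traces.

\subsection{The group}

We use the following embedding theorem.

\begin{theorem}[{\cite[Theorem~1 and Section~3]{Os}}]\label{thm:Osajda}
There is a constant $\lambda>0$ with the following property. Let $(Y_n)$ be finite connected graphs of uniformly bounded degree such that $\diam Y_n/\girth Y_n$ is bounded and $1<\lfloor\lambda\girth Y_n\rfloor<\lfloor\lambda\girth Y_{n+1}\rfloor$ for all $n$. Then some finitely generated group has a Cayley graph containing an isometric copy of every $Y_n$.
\end{theorem}

List all triples $(d,u,v)$, where $u,v\in M_d$ are contractions with entries in $\mathbb Q+\ii\mathbb Q$, in a sequence $(d_n,u_n,v_n)$ in which each triple occurs infinitely often. Apply Proposition~\ref{prop:model} to the $n$-th triple, with a parameter $r_n\ge n$, to obtain $Y_n$, $\rho_n$ and $W_n$. By choosing $r_n$ inductively large enough, we satisfy the hypotheses of Theorem~\ref{thm:Osajda}. Let $G_0$ be the resulting group.

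After translating the copies, we may assume that $Y_n\subset G_0$ has distance at least $n$ from $Y_1\cup\dots\cup Y_{n-1}$. We identify $L^2(Y_n)$ with $\ell^2(Y_n)\subset\ell^2(G_0)$ by rescaling. Since the inclusions are isometric, we have the following two facts.
\begin{itemize}
\item[(G1)] For $x\in C^*(\F_5)$ and $\Lambda\subset\N$, the operator $\bigoplus_{n\in\Lambda}\rho_n(x)$ lies in $\cR_{G_0}$. Indeed, it has finite propagation when $x$ is a group element.
\item[(G2)] If $y\in\cR_{G_0}$ has propagation at most $R$, then $P_{Y_m}yP_{Y_n}=0$ for all but finitely many pairs $m\neq n$. Moreover,
\[
P_{Y_n}yP_{Y_n}=\sum_{|g|\le R}f_{g,n}\,\rho_n(g)
\]
for some functions $f_{g,n}$ on $Y_n$ with $\|f_{g,n}\|_\infty\le\|y\|$.
\end{itemize}

\subsection{Quasidiagonal algebras}

We write $\mathrm{sv}_n(T)$ for the $n$-th largest singular value of an operator $T$ on a finite-dimensional space. It is zero if $n$ exceeds the dimension.

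\begin{lemma}\label{lem:blocks}
Let $\cD$ be a separable unital quasidiagonal C$^*$-algebra. There is a faithful unital representation $\sigma$ of $\cD$ on a sum $H=\bigoplus_nH_n$ of finite-dimensional spaces such that, for every $b\in\cD$, the compressions $\sigma_n(b)\in B(H_n)$ satisfy
\[
\sigma(b)-\bigoplus_n\sigma_n(b)\ \text{ is compact},\qquad\mathrm{sv}_n(\sigma_n(b))\longrightarrow\|b\|.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a faithful unital representation on a separable space whose image contains no non-zero compact operator. By Voiculescu's theorem \cite[Theorem~7.2.5]{BO}, there are finite rank projections increasing to $1$ which asymptotically commute with $\sigma(\cD)$. Let $(b_j)$ be dense in the unit ball of $\cD$.

Put $P_0=0$, and choose $P_n$ inductively from this sequence, letting $H_n$ be the range of $P_n-P_{n-1}$. We require, for $j\le n$, that
\[
\|[P_n,\sigma(b_j)]\|\le2^{-n},\qquad\mathrm{sv}_n(\sigma_n(b_j))\ge\|b_j\|-1/n .
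\]
The second condition holds for all sufficiently large $P_n$, because the operator $(1-P_{n-1})\sigma(b_j)(1-P_{n-1})$ has essential norm $\|b_j\|$. The first condition makes the off-diagonal part of $\sigma(b_j)$ a norm convergent sum of finite rank operators. Both conclusions extend to all $b$ by density.
\end{proof}

\begin{theorem}\label{thm:QD}
Every separable unital quasidiagonal C$^*$-algebra $\cD$ is a retract of $p\cR_{G_0}p$ for some projection $p\in\cR_{G_0}$.
\end{theorem}

\begin{proof}
Take $\sigma$ and $H_n$ from Lemma~\ref{lem:blocks}, and let $(b_j)$ be dense in the unit ball of $\cD$. On $H_n'=\C^n\otimes H_n$ consider the contractions
\[
u'_n=\sum_{j<n}e_{j+1,j}\otimes1,\qquad v'_n=\sum_{j\le n}e_{jj}\otimes\sigma_n(b_j).
\]
Fix orthonormal bases of the spaces $H_n'$. After passing to a subsequence of our list of triples and renumbering, we may assume that
\[
\C^{d_n}=H_n',\qquad\|u_n-u_n'\|\le1/n,\qquad\|v_n-v_n'\|\le1/n .
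\]
The inequality $r_n\ge n$ and the facts (G1), (G2) remain valid. Let
\[
W=\bigoplus_nW_n\colon\bigoplus_nH_n'\longrightarrow\ell^2(G_0).
\]

\emph{The embedding.} By Proposition~\ref{prop:model}(2), the operator $WW^*-\bigoplus_n\rho_n(x_2)$ is compact. Hence $WW^*\in\cR_{G_0}$ by (G1). It follows that $W^*\cR_{G_0}W$ is a unital C$^*$-algebra containing the compact operators. By Proposition~\ref{prop:model}(2) for $g_4$ and $g_5$, it contains $u'=\bigoplus_nu_n'$ and $v'=\bigoplus_nv_n'$. It therefore contains the projection
\[
E=1-u'u'^*=\bigoplus_ne_{11}\otimes1,
\]
whose range we identify with $H$.

Let $V$ be the restriction of $W$ to $H$, and put $p=VV^*=WEW^*\in\cR_{G_0}$. Then
\[
\cC=V^*\cR_{G_0}V=E\,(W^*\cR_{G_0}W)\,E
\]
is a C$^*$-algebra isomorphic to $p\cR_{G_0}p$. It contains the compact operators on $H$. It also contains $E(u'^*)^{j-1}v'(u')^{j-1}E$, which is block diagonal and equals $\sigma_n(b_j)$ on $H_n$ for $n\ge j$. Thus $\sigma(\cD)\subset\cC$.

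\emph{The left inverse.} Fix a free ultrafilter $\mathcal U$ on $\N$. Let $\cJ\subset\prod_nB(H_n)$ be the norm closure of the set of bounded sequences $(t_n)$ with $\lim_{\mathcal U}\|t_n\|_2<\infty$. This is an ideal, and it contains every bounded sequence with $\lim_{\mathcal U}\|t_n\|=0$.

For $t\in\cC$, let $t_n$ be its compression to $H_n$. By (G2) and density, $t-\bigoplus_nt_n$ is compact. Therefore
\[
\Phi\colon\cC\longrightarrow\Big(\prod_nB(H_n)\Big)\Big/\cJ,\qquad\Phi(t)=(t_n)_n+\cJ,
\]
is a unital $*$-homomorphism.

We first show that $\Phi\circ\sigma$ is isometric. If $(k_n)$ is bounded and $\lim_{\mathcal U}\|k_n\|_2<\infty$, then
\[
\mathrm{sv}_n(\sigma_n(b))\le\|\sigma_n(b)-k_n\|+n^{-1/2}\|k_n\|_2 .
\]
Taking the limit along $\mathcal U$ gives $\|b\|\le\sup_n\|\sigma_n(b)-k_n\|$, as required.

We next show that $\Phi(\cC)=\Phi(\sigma(\cD))$. The right-hand side is closed, so it suffices to consider $t=V^*yV$ where $y$ has propagation at most $R$. Let $a'_n(g)$ denote the word $a(g)$ evaluated at $(1,1,\ii/2,u_n',v_n')$. By (G2) and Proposition~\ref{prop:model}(3), the sequence $(t_n)$ is congruent modulo $\cJ$ to
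\[
\sum_{|g|\le R}c_g\,\big(Ea'_n(g)|_{H_n}\big)_n,\qquad c_g=\lim_{\mathcal U}\E(f_{g,n}).
\]
Here we have replaced $u_n,v_n$ by $u_n',v_n'$ and $\E(f_{g,n})$ by $c_g$. These changes tend to zero in norm along $\mathcal U$.

Fix $g$ with $|g|\le R$, and let $n>R$. The operators $u_n'$ and $u_n'^*$ shift the index in $\C^n$, while $v_n'$ and $v_n'^*$ preserve it. A word of length at most $R$ starting at the index $1$ is not affected by the truncation at $n$. Hence $Ea'_n(g)|_{H_n}$ is a scalar multiple of a possibly empty product of operators $\sigma_n(b_j)$ and $\sigma_n(b_j^*)$. Neither the scalar nor the sequence of factors depends on $n$. Thus $\Phi(t)\in\Phi(\sigma(\cD))$.

The map $(\Phi\circ\sigma)^{-1}\circ\Phi\colon\cC\to\cD$ is the required left inverse of $\sigma$.
\end{proof}

\subsection{A dilation}

Let $\F_2^+\subset\F_2$ be the submonoid generated by two free generators. Let $t_0,t_1$ be the isometries of $\ell^2(\F_2^+)$ given by left multiplication by these generators, and let $\cT$ be the C$^*$-algebra they generate. We have
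\[
t_i^*t_j=\delta_{ij},\qquad t_0t_0^*+t_1t_1^*=1-e,\qquad et_i=0,
\]
where $e$ is the rank one projection at the identity element. The algebra $\cT$ is an extension of $\cO_2$ by the compact operators, so it is nuclear. Extending operators by zero, we regard it as a subalgebra of $\cR_{\F_2}$.

An algebra without traces admits no non-zero homomorphism to a unital quasidiagonal algebra. The next result provides a substitute for such a lifting after tensoring with $\cT$.

\begin{proposition}\label{prop:dilation}
Let $\cB$ be a separable unital quasidiagonal C$^*$-algebra, and let $\cA\subset\cO_2\otimes\cB$ be a unital C$^*$-subalgebra. There are a separable unital quasidiagonal C$^*$-algebra $\cD$, a surjective $*$-homomorphism $\theta\colon\cD\to\cA$ and a $*$-homomorphism $\iota\colon\cA\to\cT\otimes\cD$ such that
\[
(\id\otimes\theta)(\iota(a))=e\otimes a\qquad(a\in\cA).
\]
\end{proposition}

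\begin{proof}
Represent $\cO_2$ on $\ell^2(\{0,1,2,\dots\})$ by $s_i\delta_x=\delta_{2x+i}$, $i=0,1$. Let $P_m$ be the projection onto the span of the $\delta_x$ with $x<2^m$. In $\prod_{m\ge1}B(P_m\ell^2)$ define
\[
w_i=(s_iP_{m-1})_m,\qquad f=(P_m-P_{m-1})_m .
\]
Then
\[
w_i^*w_j=\delta_{ij}(1-f),\qquad w_0w_0^*+w_1w_1^*=1,\qquad w_if=0 .
\]
Let $\cD_0$ be the unital C$^*$-algebra generated by $w_0,w_1$ and $f$. It is residually finite dimensional, hence quasidiagonal. Every sequence in $\cD_0$ converges $*$-strongly as $m\to\infty$. Taking the limit defines a surjective $*$-homomorphism $\theta_0\colon\cD_0\to\cO_2$ with $\theta_0(w_i)=s_i$ and $\theta_0(f)=0$.

In $\cT\otimes\cD_0$ put $S_i=e\otimes w_i+t_i\otimes f$, and consider the projection
\[
q_0=e\otimes1+(1-e)\otimes f=e\otimes(1-f)+1\otimes f .
\]
The mixed terms in $S_i^*S_j$ vanish because $et_i=0$. Those in $S_iS_i^*$ vanish because $w_if=0$. Hence
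\[
S_i^*S_j=\delta_{ij}q_0,\qquad S_0S_0^*+S_1S_1^*=q_0 .
\]
So $s_i\mapsto S_i$ defines a $*$-homomorphism $\iota_0\colon\cO_2\to\cT\otimes\cD_0$. Checking on generators, we get $(\id\otimes\theta_0)(\iota_0(x))=e\otimes x$ for all $x\in\cO_2$.

Let $\theta=\theta_0\otimes\id_{\cB}$ and $\cD=\theta^{-1}(\cA)\subset\cD_0\otimes\cB$. Quasidiagonality passes to minimal tensor products and to subalgebras \cite[Section~7.1]{BO}, so $\cD$ is quasidiagonal. Let $\iota$ be the restriction of $\iota_0\otimes\id_{\cB}$ to $\cA$. The required identity holds, and it remains to check that $\iota$ takes values in $\cT\otimes\cD$. Given $a\in\cA$, choose $b\in\cD$ with $\theta(b)=a$. By exactness of $\cT$,
\[
\iota(a)-e\otimes b\in\ker(\id\otimes\theta)=\cT\otimes\ker\theta\subset\cT\otimes\cD .\qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:retract}
Let $G=\F_2\times G_0$, and let $\cB$ be a separable unital quasidiagonal C$^*$-algebra. Every unital C$^*$-subalgebra $\cA$ of $\cO_2\otimes\cB$ is a retract of a corner of $\cR_G$. In particular, this holds for every separable unital C$^*$-algebra which is exact or quasidiagonal.
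\end{theorem}

\begin{proof}
Take $\cD,\theta,\iota$ from Proposition~\ref{prop:dilation}. By Theorem~\ref{thm:QD} there are a projection $p_0\in\cR_{G_0}$ and unital $*$-homomorphisms
\[
\cD\xrightarrow{\ j\ }\cC_0=p_0\cR_{G_0}p_0\xrightarrow{\ \pi\ }\cD,\qquad\pi\circ j=\id .
\]
Put $\beta=\theta\circ\pi\colon\cC_0\to\cA$. On $\ell^2(G)=\ell^2(\F_2)\otimes\ell^2(G_0)$ we have $\cR_{\F_2}\otimes\cR_{G_0}\subset\cR_G$. Therefore
\[
\cT\otimes\cC_0\subset\cC:=(1\otimes p_0)\,\cR_G\,(1\otimes p_0).
\]
Let $\kappa=(\id\otimes j)\circ\iota\colon\cA\to\cC$ and $p=\kappa(1)$. Then $\kappa$ is a unital $*$-homomorphism into $p\cC p=p\cR_Gp$.

To construct its left inverse, write $\cK$ for the compact operators on $\ell^2(\F_2)$. View an operator of finite propagation on $\ell^2(G)$ as an $\F_2\times\F_2$ matrix. Its entries lie in $\cR_{G_0}$, and each row and column has finitely many non-zero entries. Its compression by $1\otimes p_0$ is therefore a multiplier of $\cK\otimes\cC_0$. By density, $\cC\subset M(\cK\otimes\cC_0)$.

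The surjection $\id\otimes\beta\colon\cK\otimes\cC_0\to\cK\otimes\cA$ extends to the multiplier algebras. We obtain a $*$-homomorphism
\[
\widetilde\beta\colon\cC\longrightarrow M(\cK\otimes\cA)
\]
which agrees with $\id\otimes\beta$ on $\cT\otimes\cC_0$. For $a\in\cA$,
\[
\widetilde\beta(\kappa(a))=(\id\otimes\theta)(\iota(a))=e\otimes a .
\]
In particular $\widetilde\beta(p)=e\otimes1$. As $e$ has rank one,
\[
\widetilde\beta(p\cC p)\subset(e\otimes1)\,M(\cK\otimes\cA)\,(e\otimes1)=e\otimes\cA\cong\cA .
\]
Thus $\widetilde\beta$ restricts to a left inverse of $\kappa$.

For the last assertion, a quasidiagonal $\cA$ embeds as $1\otimes\cA\subset\cO_2\otimes\cA$. A separable unital exact C$^*$-algebra embeds unitally into $\cO_2$ by Kirchberg's theorem \cite[Theorem~2.8]{KP}.
\end{proof}

\section{Failure of the alternative}\label{sec:failure}

It remains to choose suitable exact algebras in Theorem~\ref{thm:retract}. R\o rdam's simple nuclear algebra with a finite and an infinite projection \cite{R03} would already give a counterexample. Since we do not need simplicity, we give a short direct example with a prescribed multiplicity. It rests on the Euler class argument of Villadsen \cite{V} and R\o rdam \cite{R03}.

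\begin{lemma}\label{lem:Euler}
For every $r\ge2$ there is a separable unital nuclear C$^*$-algebra $\cA$ such that $M_r(\cA)$ is properly infinite, while $M_k(\cA)$ is not properly infinite for $1\le k<r$.
\end{lemma}

\begin{proof}
Let $\F_2$ act on $Z=(\C P^{r-1})^{\F_2}$ by the shift, and diagonally on $\partial\F_2\times Z$. The diagonal action is amenable. Hence the full and reduced crossed products coincide, and $\cB=C(\partial\F_2\times Z)\rtimes\F_2$ is nuclear \cite[Sections~4.3 and 5.1]{BO}.

If $g$ is a free generator and $C_g\subset\partial\F_2$ is the set of words beginning with $g$, then $\partial\F_2=C_g\sqcup gC_{g^{-1}}$. Using both generators, we see that $1\in\cB$ is properly infinite.

Let $\ell\in M_r(C(Z))$ be the tautological rank one projection of the coordinate indexed by the identity, and put $\cA=\ell M_r(\cB)\ell$. The squared norms of the $r$ columns of $\ell$ add up to $1$ at every point, so $1\precsim r\ell$. Therefore
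\[
2r\ell\precsim2r^2\cdot1\precsim1\precsim r\ell,
\]
and $r\ell$ is properly infinite.

Suppose that $k\ell$ is properly infinite for some $k<r$. Then $1\precsim r\ell\precsim k\ell$, so there is a column $w$ over $\cB$ with $w^*w=1$ and $ww^*\le k\ell$. Fix $\xi\in\partial\F_2$, and represent $\cB$ on the Hilbert module $\ell^2(\F_2)\otimes C(Z)$ as follows. The group acts by left translation. A function $F$ acts on the summand indexed by $t$ as multiplication by $z\mapsto F(t\xi,tz)$.

On that summand, $\ell$ is the projection onto a line bundle $L_t$. The bundles $L_t$ are the tautological bundles of distinct coordinates of $Z$. The vector $w(\delta_1\otimes1)$ is a family of sections $\eta_t$ of $L_t^{\oplus k}$ such that $\sum_t\|\eta_t(z)\|^2=1$, with uniform convergence in $z$. Hence, for some finite $\cF\subset\F_2$, the bundle $\bigoplus_{t\in\cF}L_t^{\oplus k}$ has a nowhere vanishing section.

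Fixing the other coordinates, we obtain such a section over $(\C P^{r-1})^{\cF}$. But the Euler class of this bundle is
\[
\prod_{t\in\cF}c_t^{\,k}\in H^*\big((\C P^{r-1})^{\cF};\Z\big)=\Z[c_t\mid t\in\cF]/(c_t^{\,r}\mid t\in\cF),
\]
where $c_t$ is the first Chern class of $L_t$. It is non-zero because $k<r$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:failure}
Let $G=\F_2\times G_0$.
\begin{enumerate}
\item For every $r\ge2$ there is a projection $p\in\cR_G$ such that $rp$ is properly infinite and $kp$ is not, for $1\le k<r$. No tracial weight on $\cR_G$ takes the value $1$ at $p$.
\item Some corner of $\cR_G$ has a trace but no amenable trace.
\item Some corner of $\cR_G$ is properly infinite and has $[1]\neq[0]$ in its $K_0$-group.
\item The Cuntz semigroup of $\cR_G$ is not almost unperforated.
\end{enumerate}
\end{theorem}

\begin{proof}
Traces and amenable traces pull back along unital $*$-homomorphisms. Proper infiniteness of $M_k(\,\cdot\,)$ and the relation $[1]=[0]$ push forward along them. An algebra and a retract of it admit unital $*$-homomorphisms in both directions, so they agree in all these respects.

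For (1), apply Theorem~\ref{thm:retract} to the algebra of Lemma~\ref{lem:Euler}. A tracial weight with value $1$ at $p$ would give a trace on the properly infinite algebra $M_r(p\cR_Gp)$, which is impossible.

For (2), use the exact algebra $C^*_r(\F_2)$. It has a trace, but it has no amenable trace because $\F_2$ is not amenable \cite[Section~6.3]{BO}.

For (3), use $\cO_\infty$. It is properly infinite, and its unit generates $K_0(\cO_\infty)=\Z$.

For (4), take $p$ as in (1) with $r=2$. The Cuntz classes $x=[2p]$ and $y=[p]$ satisfy $3x\le2y$ and $x\not\le y$.
\end{proof}

\begin{remark}
For an arbitrary non-zero projection, the implications $(3)\Rightarrow(5)\Rightarrow(4)$ of Theorem~\ref{thm:geometric} remain valid. The projections in Theorem~\ref{thm:failure}(1) satisfy (4) but neither (3) nor (5). Indeed, $-r[p]$ lies in the positive cone, and hence so does $-[p]$. We do not decide here whether (5) implies (3) for all projections.

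Theorem~\ref{thm:retract} also transfers every failure of comparison. Cuntz comparison in a corner agrees with that in the ambient algebra. Therefore the Cuntz semigroup of each algebra $\cA$ in that theorem order-embeds into the Cuntz semigroup of $\cR_G$.
\end{remark}

We end with two problems that our methods leave open.
\begin{enumerate}
\item[\textbf{Q1:}] Is every separable unital C$^*$-algebra a retract of a corner of some uniform Roe algebra? A positive answer would also settle the embedding question of \cite{Man}.
\item[\textbf{Q2:}] For which groups $\Gamma$ is every non-zero projection in $\cR_\Gamma$ either properly infinite or the unit of a corner with a trace? Exact groups have this property by Proposition~\ref{prop:geometric} and Theorem~\ref{thm:geometric}, while $\F_2\times G_0$ does not.
\end{enumerate}

\end{document}
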